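# A SHORT PROOF OF THE CONDITIONAL LIMIT THEOREM FOR REGULATED FRACTIONAL BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

Awad and Glynn identified the local behavior of a stationary fluid queue fed by fractional Brownian motion, given that its workload at time zero is large. Their proof requires the Hurst parameter to satisfy $1/2<H<(\sqrt{17}-1)/4$. We give a short proof that works for every $0<H<1$. A Cameron–Martin shift turns each conditional moment generating function into the probability of crossing a nearly straight boundary, and self-similarity evaluates that probability. The same computation gives the overshoot, the finite-dimensional distributions and tightness. It also yields the limit law of the time spent above the high level during the busy cycle.

**1. Introduction.** The fluid queue with fractional Brownian motion (fBM) input, introduced by Norros [13], is a standard model for a buffer that receives long-range dependent traffic. Suppose its stationary workload is seen to exceed a large level $b$. Awad and Glynn [2] showed that, on the time scale $b^{2-1/H}$ and the space scale $b^{2H-1}$, the workload then looks like an fBM with drift $-\kappa_1|t|^{2H}$, started from an independent exponential height. They proved this for $1/2<H<(\sqrt{17}-1)/4$ and conjectured it for $1/2<H<1$.

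The proof in [2] conditions on the whole input path over a window of the distant past, and controls the resulting mean and covariance through the prediction formula of Gripenberg and Norros [9]. The restriction on $H$ arises in showing that the path over the window is regular enough for these estimates. The proof also draws on the exact tail asymptotics of Hüsler and Piterbarg [10] and on a hitting time estimate of Dieker [6].

The closest other work rests on Pickands' double-sum method. Piterbarg [14] and Dębicki and Kosiński [5] obtained exact asymptotics for the supremum and the infimum of the workload over an interval. Dębicki, Hashorva and Liu [4] found, for all $0<H<1$, conditional limits for sojourn times in windows of length of order $b^{2-1/H}$. The same drifted fBM appears in their limits. These papers treat particular functionals rather than the law of the path, and they compute each rare-event probability up to its leading constant.

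Our argument computes only ratios of such probabilities. The event that the workload exceeds $b$ says that an fBM crosses a straight line. Weighting this event by the exponential of a linear functional of the input adds a deterministic function to the line. In the range where crossings occur, that function is affine up to a negligible error, and self-similarity maps every straight line to a member of a single one-parameter family. The conditional moment generating function is therefore, asymptotically, an explicit multiple of the ratio of two nearby values of one tail function. No prediction formula, exact asymptotics or double sum is needed. Apart from standard facts on weak convergence, we use only the inequalities of Borell and Ehrhard, which hold for all bounded Gaussian processes.

The ingredients have their own history. The scaling of straight boundaries is in [13]. Restricting attention to the times of nearly maximal variance is standard; see [10, 14]. Exponential changes of measure were applied to extremes of fBM by Dieker and Yakir [7]. The use of Ehrhard's inequality [8] to study the distribution of a Gaussian supremum is classical; see Lifshits [12]. Our centering is the one suggested in [2], where it is noted that pinning the input at the most likely crossing time produces the right limit. What we add is the reduction of the whole theorem to one boundary-crossing estimate, Theorem 3 below, with an elementary derivation of that estimate from the two inequalities.

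**2. Model and main results.** Fix $0<H<1$ and $\mu,\theta>0$. Let $Z=(Z(t):t\in\mathbb R)$ be a standard fBM, that is, a continuous centered Gaussian process with
$$\operatorname{cov}(Z(s),Z(t))=\tfrac12\big(|s|^{2H}+|t|^{2H}-|t-s|^{2H}\big).$$
Recall that $Z(t)/t\to0$ a.s. as $|t|\to\infty$. The netput and the stationary workload are
$$X(t)\triangleq\theta Z(t)-\mu t,\qquad W(t)\triangleq X(t)-\inf_{s\le t}X(s).$$
As in [2], put
$$Y^b(t)\triangleq b^{1-2H}\big(W(b^{2-1/H}t)-b\big),$$
$$\kappa_1\triangleq\frac1{2(1-H)}\Big(\frac{\mu(1-H)}H\Big)^{2H},\qquad \kappa_2\triangleq\frac{2\kappa_1}{\theta^2}=\frac{\mu^{2H}(1-H)^{2H-1}}{\theta^2H^{2H}}.$$
Let $\mathcal E$ be a mean-one exponential random variable independent of $Z$. The space $C(\mathbb R)$ carries the topology of locally uniform convergence.

THEOREM 1. *For every $0<H<1$,*
$$(Y^b\mid W(0)>b)\Longrightarrow Y\qquad\text{in } C(\mathbb R)\text{ as } b\to\infty,$$
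*where $Y(t)=\mathcal E/\kappa_2-\kappa_1|t|^{2H}+\theta Z(t)$.*

This contains Theorem 1 of [2] and the extension conjectured there. The sojourn limit of [2] extends in the same way. Let $\tau_L$ be the last zero of $W$ in $(-\infty,0]$, let $\tau_R$ be its first zero in $[0,\infty)$, and put
$$V^b\triangleq\int_{\tau_L}^{\tau_R}1(W(t)>b)\,dt.$$

COROLLARY 2. *For every $0<H<1$,*
$$(b^{-2+1/H}V^b\mid W(0)>b)\Longrightarrow\int_{-\infty}^\infty1(Y(t)>0)\,dt\qquad\text{as } b\to\infty.$$

Both results come from an estimate that makes no reference to the queue. Let $B$ be a standard fBM, and for large $u$ put
$$\ell(t)\triangleq1-H+Ht,\qquad p(u)\triangleq\mathrm P\big(B(t)>u\ell(t)\text{ for some }t\ge0\big),$$
$$\eta\triangleq\sqrt{(\log u)/u},\qquad I\triangleq[1-\eta,1+\eta],\qquad \|f\|\triangleq\max_I\big(|f|+|f'|+|f''|\big).$$

THEOREM 3. *Let $u\to\infty$ along any sequence.*

(a) *We have*
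$$\mathrm P\big(B(t)>(u-1)\ell(t)\text{ for some }t\in[0,\infty)\setminus I\big)=o\big(e^{-u}p(u)\big).$$

(b) *If $f=f_u\in C^2(I)$ satisfies $\|f\|\log u\to0$, then*
$$\mathrm P\big(B(t)>u\ell(t)+f(t)\text{ for some }t\in I\big)\sim e^{-uf(1)}p(u).$$

Thus a small smooth perturbation of the boundary matters only through its value at $t=1$. Note that $uf(1)$ need not be bounded, and it is not bounded in our application when $H>1/2$.

**3. Proofs.** We write $\Phi$ for the standard normal distribution function and $\Psi\triangleq1-\Phi$. The constants $c,C>0$ depend only on $H$. We begin with the simplest form of the Cameron–Martin formula.

LEMMA 1. *Let $B$ be a continuous process on $I$ and $\xi$ a random variable, jointly Gaussian and centered. Put $h(t)=\operatorname{cov}(\xi,B(t))$. For every Borel set $A\subset C(I)$,*
$$\mathrm E[e^\xi;\,B\in A]=e^{\operatorname{var}\xi/2}\,\mathrm P(B+h\in A).$$

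PROOF. Under the probability $e^{\xi-\operatorname{var}\xi/2}\,d\mathrm P$, a finite linear combination $\zeta$ of values of $B$ satisfies $\mathrm Ee^\zeta=\exp(\operatorname{cov}(\xi,\zeta)+\operatorname{var}\zeta/2)$. So $B$ has the law that $B+h$ has under $\mathrm P$. □

PROOF OF THEOREM 1. We use Theorem 3, which is proved afterwards. Steps 1 and 2 fix the units and compute one covariance. The main computation is Step 3.

*Step* 1. *Change of units.* Put
$$t^*\triangleq\frac{bH}{\mu(1-H)},\qquad a\triangleq(\kappa_2\theta)^{-1/H},\qquad\delta\triangleq ab^{2-1/H},\qquad T\triangleq t^*/\delta,\qquad u\triangleq T^H.$$
Then $u^2=\kappa_2b^{2-2H}/(1-H)\to\infty$. Measure time in units of $\delta$ and work in units of $\theta\delta^H=b^{2H-1}/\kappa_2$, and keep the letters $Z,X,W$ for the rescaled processes. By self-similarity, $Z$ is still a standard fBM. The level $b$ becomes $L=\kappa_2b^{2-2H}$, and $\mu$ becomes the number $\nu$ with $\nu T/L=\mu t^*/b=H/(1-H)$. Hence
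$$X(s)=Z(s)-\nu s,\qquad L=(1-H)u^2,\qquad\nu=Hu^2/T=HT^{2H-1}.$$
The process $\kappa_2Y^b(a\,\cdot)$ becomes $W-L$. Since $\kappa_2\theta^2=2\kappa_1$, the process $\kappa_2Y(a\,\cdot)$ has the law of
$$Y_0(s)\triangleq\mathcal E+Z(s)-\tfrac12|s|^{2H}.$$
We must therefore show that $(W-L\mid W(0)>L)\Longrightarrow Y_0$.

The process $B(t)\triangleq-Z(-Tt)/u$, $t\in\mathbb R$, is a standard fBM. As $L+\nu Tt=u^2\ell(t)$,
$$S\triangleq W(0)-L=u\sup_{t\ge0}\big(B(t)-u\ell(t)\big).$$
In particular, $\mathrm P(S>0)=p(u)$. Let $S_I\le S$ be the same expression with the supremum taken over $I$. Theorem 3(a) gives $\mathrm P(S>0,\,S\ne S_I)=o(p(u))$. Consequently,
$$d_{\mathrm{TV}}\big(\operatorname{Law}(S,X\mid S>0),\ \operatorname{Law}(S_I,X\mid S_I>0)\big)\to0. \tag{1}$$

*Step* 2. *The covariance between the present and the crossing window.* Put $h_s(t)\triangleq\operatorname{cov}(Z(s),B(t))$ and $J\triangleq[-2\eta T,2\eta T]$. Since $T\ge u$ for $u\geq 1$, we have $\eta T\to\infty$, so $J$ eventually contains any given compact set. Take $u$ so large that $\eta\le1/6$. For $s\in J$ and $t\in I$ we have $T/2\le Tt+s\le3T/2$, and
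$$uh_s(t)=\frac{(Tt+s)^{2H}-(Tt)^{2H}-|s|^{2H}}2=H\int_0^s(Tt+y)^{2H-1}\,dy-\frac{|s|^{2H}}2. \tag{2}$$
The integrand and its first two derivatives in $t$ are $O(T^{2H-1})$. Also,
$$\big||s|^{2H}-|r|^{2H}\big|\le(|s|^H+|r|^H)\,|s-r|^H.$$
For $r,s\in J$ we therefore have
$$\|h_s-h_r\|\le CT^{H-1}|s-r|+(2\eta)^H|s-r|^H\le\varepsilon_u|s-r|^H, \tag{3}$$
where $\varepsilon_u=O(\eta^{1-H}+\eta^H)$. Note that $\varepsilon_u\log u\to0$ for every $0<H<1$, and that $h_0=0$.

Now write $X=U+D$, where
$$U(s)\triangleq Z(s)-uh_s(1),\qquad D(s)\triangleq uh_s(1)-\nu s.$$
At $t=1$, the integral term in (2) is $\nu s+O(T^{2H-2}s^2)$. Hence, uniformly in $s\in J$,
$$D(s)=-\tfrac12|s|^{2H}\big(1+O(\eta^{2-2H})\big). \tag{4}$$

*Step* 3. *The conditional moment generating function.* Fix $x\ge0$. Consider finite sums
$$\xi=\sum_ic_iZ(s_i),\qquad h=\sum_ic_ih_{s_i},$$
where the $c_i\in\mathbb R$ and $s_i\in J$ may depend on $u$, and suppose that $\|h\|\log u\to0$. Apply Lemma 1, and then Theorem 3(b) with $f=x/u-h$:
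$$\begin{aligned}
\mathrm E[e^\xi;\,S_I>x]&=e^{\operatorname{var}\xi/2}\,\mathrm P\big(B(t)+h(t)>u\ell(t)+x/u\text{ for some }t\in I\big)\\
&\sim e^{\operatorname{var}\xi/2+uh(1)-x}\,p(u).
\end{aligned}$$
The case $\xi=0$ reads
$$\mathrm P(S_I>x)\sim e^{-x}p(u). \tag{5}$$
Divide by (5) and use $\xi-uh(1)=\sum_ic_iU(s_i)$. This gives
$$\mathrm E\Big[\exp\Big(\sum_ic_iU(s_i)\Big)\,\Big|\,S_I>x\Big]\sim e^{\operatorname{var}\xi/2}. \tag{6}$$

*Step* 4. *Limit law of $U$.* For fixed $c_i$ and $s_i$, the hypothesis of Step 3 holds by (3) with $r=0$. The right-hand side of (6) is the moment generating function of $(Z(s_i))_i$. So the finite-dimensional distributions of $(U\mid S_I>x)$ converge to those of $Z$.

Next take $\xi=(Z(s)-Z(r))/|s-r|^H$, with distinct $r,s\in J$ that may depend on $u$. Then $\operatorname{var}\xi=1$, and the hypothesis of Step 3 again holds by (3). Since $e^{1/2}<2$, it follows that for all large $u$,
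$$\mathrm E\Big[\exp\Big(\frac{U(s)-U(r)}{|s-r|^H}\Big)\,\Big|\,S_I>x\Big]\le2\qquad\text{for all distinct }r,s\in J. \tag{7}$$
Indeed, a sequence of pairs violating (7), with $u\to\infty$, would contradict (6). Using (7) for both orders of $r$ and $s$, together with $|y|^n\le n!\,(e^y+e^{-y})$, we get
$$\mathrm E\big[|U(s)-U(r)|^n\mid S_I>x\big]\le4\,n!\,|s-r|^{nH}.$$
Choose $n>1/H$. As $U(0)=0$, Kolmogorov's criterion ([11], Problem 2.4.11) gives tightness. Thus $(U\mid S_I>x)\Longrightarrow Z$ in $C(\mathbb R)$ for every $x\ge0$.

*Step* 5. *Limit law of the workload.* By (5) and Step 4, for every $x\ge0$ and every bounded continuous $F$ on $C(\mathbb R)$,
$$\mathrm E\big[F(U)\,1(S_I>x)\mid S_I>0\big]\to e^{-x}\,\mathrm EF(Z).$$
So $((S_I,U)\mid S_I>0)$ is tight, and its only possible limit is $(\mathcal E,Z)$. By (4) and (1),
$$\big((S,X)\mid S>0\big)\Longrightarrow\big(\mathcal E,\ Z-\tfrac12|\cdot|^{2H}\big). \tag{8}$$

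Fix $K>0$. If $W(0)>\sup_{|s|\le K}|X(s)|$, then $\inf_{r\le s}X(r)=-W(0)$ for all $|s|\le K$, and so
$$W(s)>0\quad\text{and}\quad W(s)-L=S+X(s),\qquad|s|\le K. \tag{9}$$
Given $S>0$, we have $W(0)>L\to\infty$, while $\sup_{|s|\le K}|X(s)|$ is tight by (8). Hence (9) holds with conditional probability tending to one. Since $K$ is arbitrary, (8) yields $(W-L\mid S>0)\Longrightarrow Y_0$. □

PROOF OF THEOREM 3. Put $G(t)\triangleq B(t)/\ell(t)$ for $t\ge0$, so that $p(u)=\mathrm P(\sup G>u)$. The process $G$ is continuous and tends to zero at infinity. It is therefore a.s. bounded, and $m\triangleq\mathrm E\sup G$ is finite by Borell's inequality (Lemma 3 below). Its standard deviation $\sigma(t)=t^H/\ell(t)$ satisfies
$$\sigma(1)=1,\qquad(\log\sigma)'(t)=\frac{H(1-H)(1-t)}{t\,\ell(t)}.$$
Thus $\sigma\le1$ everywhere, and $\sigma^{-2}\ge1+c\eta^2$ outside $I$ for large $u$. Considering the single time $t=1$ for the lower bound, and using Lemma 3 for the upper bound, we have
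$$\Psi(u)\le p(u)\le e^{-(u-m)^2/2},\qquad u>m. \tag{10}$$

(a) By Lemma 3, the probability in question is at most
$$\exp\big(-\tfrac12(u-1-m)^2(1+c\eta^2)\big)=\exp\big(-\tfrac12u^2-\tfrac c2\,u\log u+O(u)\big).$$
This is $o(e^{-u}\Psi(u))$, and (a) follows from (10).

(b) On $I$, the function $f$ lies between the two affine functions
$$f_\pm(t)\triangleq f(1)+f'(1)(t-1)\pm\|f\|\eta^2.$$
These satisfy $uf_\pm(1)=uf(1)\pm\|f\|\log u=uf(1)+o(1)$. It therefore suffices to prove the asymptotic formula for
$$f(t)=(1-H)\alpha+H\beta t,\qquad\text{where }\alpha,\beta\to0.$$
Put $k\triangleq(u+\beta)/(u+\alpha)$ and $v\triangleq(u+\alpha)^{1-H}(u+\beta)^H$. Then
$$u\ell(t)+f(t)=vk^{-H}\ell(kt).$$
Since $k^HB(\cdot/k)$ is a standard fBM, the probability that $B$ crosses $u\ell+f$ somewhere in $[0,\infty)$ is exactly $p(v)$. Taylor's formula gives $v=u+f(1)+o(1/u)$. By Lemma 2 below,
$$p(v)\sim e^{-uf(1)}p(u).$$
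Finally, for large $u$ we have $f\ge-\ell$ on $[0,\infty)$ and $f(1)\le1$. By (a), the probability of a crossing outside $I$ is then $o(e^{-uf(1)}p(u))$. □

LEMMA 2. *If $u\to\infty$ and $v-u\to0$, then $p(v)\sim e^{-u(v-u)}p(u)$.*

PROOF. For large $u$, define $\psi(u)$ by $p(u)=\Psi(\psi(u))$. By Ehrhard's inequality (Lemma 4 below), $g(u)\triangleq u-\psi(u)$ is convex. For large $u$ we have $e^{-(u-m)^2/2}\le\Psi(u-m-1)$, so (10) gives $0\le g(u)\le m+1$.

By convexity, the slope of $g$ between $u$ and $v$ lies between its chord slopes over $[u/2,u]$ and $[u,2u]$. Both of these are $O(1/u)$. Hence
$$\psi(v)-\psi(u)=(v-u)\big(1+O(1/u)\big),\qquad\psi(v)+\psi(u)=2u+O(1).$$
Multiplying, we get $\tfrac12(\psi(v)^2-\psi(u)^2)=u(v-u)+o(1)$. The lemma follows from $\Psi(z)\sim e^{-z^2/2}/(z\sqrt{2\pi})$. □

Lemma 2 is also an immediate consequence of the formula $p(u)\sim Cu^{1/H-1}\Psi(u)$ of [10], which is used in [2]. The proof above shows that this much finer result is not needed.

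The two general inequalities used above are the following.

LEMMA 3 (Borell's inequality; [1], Theorem 2.1.1). *Let $G$ be a separable centered Gaussian process that is a.s. bounded. Then $\mathrm E\sup G<\infty$. If $\operatorname{var}G(t)\le\bar\sigma^2$ for all $t$, and $v>m\ge\mathrm E\sup G$, then*
$$\mathrm P(\sup G>v)\le\exp\big(-(v-m)^2/(2\bar\sigma^2)\big).$$

LEMMA 4 (Ehrhard's inequality; [8], see also [12]). *For $G$ as in Lemma 3, the function $v\mapsto\Phi^{-1}(\mathrm P(\sup G\le v))$ is concave on any interval on which it is finite.*

Ehrhard's theorem states that $\Phi^{-1}\circ\gamma_n$ is concave under Minkowski combinations of convex sets, where $\gamma_n$ is the standard Gaussian measure on $\mathbb R^n$. For a finite index set, Lemma 4 is this statement for the polyhedra $\{z:\max_i\langle g_i,z\rangle\le v\}$. The general case follows by letting finite index sets increase to a countable separating set.

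The proof of Theorem 1 is now complete. It remains to deduce the corollary.

PROOF OF COROLLARY 2. In the units of Step 1, we must show that, given $S>0$,
$$\int_{\tau_L}^{\tau_R}1(W(s)>L)\,ds\Longrightarrow\int_{-\infty}^\infty1(Y_0(s)>0)\,ds.$$
The limit is a.s. finite because $Y_0(s)\to-\infty$ as $|s|\to\infty$. The running infimum of $X$ is constant on $[\tau_L,\tau_R]$, so on this interval
$$W(s)=X(s)-X(\tau_L)=L+S+X(s).$$
We fix $K\ge1$ and split the integral into three parts.

*Times in $[-K,K]$.* By (9), this interval lies in the busy cycle with conditional probability tending to one. By Fubini's theorem, the zero set of $Y_0$ a.s. has Lebesgue measure zero. Theorem 1 and the continuous mapping theorem then show that this part converges in law to $\int_{-K}^K1(Y_0(s)>0)\,ds$.

*Times outside $J$.* As in [14], consider the field
$$\widetilde G(r,t)\triangleq\frac{B(r)-B(r-t)}{\ell(t)},\qquad0\le r\le2,\ t\ge0.$$
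It is a.s. bounded and has variance $\sigma(t)^2$. These are the only properties of $G$ used in the upper bound for Theorem 3(a). So, outside an event of probability $o(p(u))$, each of the inequalities $G(t)>u$ and $\widetilde G(r,t)>u$ forces $t\in I$.

Suppose we are outside that event and $S>0$. Put $r=-\tau_L/T$. Then $-X(\tau_L)>L$ says that $G(r)>u$, so $r\in I$. If $s=\tau_L+Tt$ lies in the busy cycle and $W(s)>L$, then
$$u\big(B(r)-B(r-t)\big)=Z(s)-Z(\tau_L)>L+\nu Tt=u^2\ell(t).$$
Thus $t\in I$ as well, and $|s|=T|t-r|\le2\eta T$. This part therefore vanishes with conditional probability tending to one.

*Times in $J\setminus[-K,K]$.* This part is at most
$$R_K\triangleq\int_{J\setminus[-K,K]}1(S+X(s)>0)\,ds.$$
For large $u$, (4) gives $D(s)\le-|s|^{2H}/3$ on $J$. By (7) with $r=0$ and Markov's inequality, for $y>0$ and $s\in J$ with $|s|\ge1$,
$$\mathrm P(X(s)>-y\mid S_I>0)\le2\exp\big(y-|s|^H/3\big).$$
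Separating the event $\{S>y\}$, and using (1) and (8), we obtain for every $\varepsilon>0$
$$\limsup_{u\to\infty}\mathrm P(R_K>\varepsilon\mid S>0)\le e^{-y}+\frac{2e^y}\varepsilon\int_{|s|>K}e^{-|s|^H/3}\,ds.$$
The right-hand side tends to zero as $K\to\infty$ and then $y\to\infty$. The corollary follows by the standard approximation theorem for weak convergence ([3], Theorem 3.2). □
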